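\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\HH{\mathrm{H}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}

\begin{document}

\title{Non-rigid families that do not come from products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct families of canonically polarized surfaces of maximal variation over a product of two curves whose fibers have generically ample cotangent bundle and are not dominated by products of curves. This disproves Zuo's conjectural description of non-rigid families and the rigidity criterion that he proposed with it.
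\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Parshin and Arakelov \cite{parshin, arakelov}, a fixed smooth complex curve carries only finitely many non-isotrivial families of smooth projective curves of a given genus $g\geq 2$. The reason is that such families are bounded and rigid. For canonically polarized manifolds of higher dimension, boundedness persists \cite{kovacs-lieblich} but rigidity fails. Indeed, two non-isotrivial families $V_1\to B_1$ and $V_2\to B_2$ over curves give a family
\[
V_1\times V_2\to B_1\times B_2
\]
of maximal variation, which is a non-trivial deformation of a family over $B_1$. A less obvious example, due to Viehweg and Zuo \cite{viehweg-zuo}, consists of the surfaces $f(x_1,x_2)+g(y_1,y_2)=0$ in $\PP^3$, where $f$ and $g$ are binary forms of degree $d$ varying independently. These surfaces are dominated by the products of the plane curves $x_3^d=f$ and $y_3^d=g$.

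Zuo conjectured that products account for every failure of rigidity: a family of canonically polarized manifolds of maximal variation over $B_1\times B_2$ should be dominated by the product of a family over $B_1$ and a family over $B_2$ (see \cite[Conjecture 7.3.1]{zuo-hodge} and \cite[Problem 1.b]{zuo-higgs}). This would be the geometric counterpart of Deligne's decomposition of a variation of Hodge structure on a product into exterior tensor products \cite{deligne-finitude}. The hypothesis on the canonical bundle excludes Faltings' non-rigid families of simple abelian varieties \cite{faltings}. Zuo also proposed a rigidity criterion \cite[Problem 3]{zuo-higgs}: a family of maximal variation should be rigid if one of its fibers has generically ample cotangent bundle. Related results include the classification of non-rigid families of K3 surfaces \cite{saito-zucker} and rigidity theorems for pointed families \cite{jsz}, for families through a general point of certain moduli spaces \cite{chsz}, and for certain Calabi--Yau families \cite{syz}.

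We show that both the conjecture and the criterion are false. Let $B:=\CC\setminus\{\pm1\}$. For $(s,t)\in B\times B$ and an even integer $k$, let $X_{s,t}$ be the minimal resolution of the surface
\begin{equation}\label{E:surface}
u_1^{2k}+2s\,u_1^ku_2^k+u_2^{2k}+v_1^{2k}+2t\,v_1^kv_2^k+v_2^{2k}
+2\bigl(u_1^kv_1^k+u_1^kv_2^k+u_2^kv_1^k-u_2^kv_2^k\bigr)=0
\end{equation}
in $\PP^3$.

\begin{theorem}\label{T:main}
For every even $k\geq 4$, the surfaces $X_{s,t}$ form a smooth projective family of regular canonically polarized surfaces over $B\times B$ whose moduli map has finite fibers. Moreover:
\begin{enumerate}
\item if $k\geq 82$, then no $X_{s,t}$ is dominated by a product of curves;
\item if $k$ is sufficiently large, then every $X_{s,t}$ has generically ample cotangent bundle.
\end{enumerate}
\end{theorem}

Part (1) yields counterexamples to the conjecture in every dimension $n\geq 2$, even if one allows base change and factors of arbitrary dimension (see Corollary \ref{C:all-dimensions}). By Part (2), the restriction of the family to any curve $B\times\{t\}$ violates the criterion. Zuo's separate conjecture on smooth surfaces in $\PP^3$ is not decided here (see Remark \ref{R:hypersurfaces}).

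The first surface not dominated by a product of curves was found by Serre \cite{serre} inside an abelian variety, where every map from a product is a sum of maps from the factors. A Hodge-theoretic obstruction was given by Deligne \cite[Section 7]{deligne-k3} and refined by Schoen \cite{schoen}. Our surfaces are regular, and we carry Serre's idea over to a torus. Rational maps from a product to a torus do not split in general, but we show that those arising from \eqref{E:surface} do when $k$ is large. For Part (2), we write down logarithmic symmetric differentials on the surface with $k=2$ and pull them back.

\subsection{Notation and conventions}
We work over $\CC$. A variety $X$ is \emph{dominated} by $V$ if there is a dominant rational map $V\dashrightarrow X$. A vector bundle $\cE$ on a projective variety is \emph{generically generated} if its global sections span its general fiber. It is \emph{generically ample} if $\Sym^N\cE\otimes \cA^{-1}$ is generically generated for some $N>0$ and some ample line bundle $\cA$. This is Viehweg's notion, as used in \cite[Definition 2.2.2]{zuo-hodge}.

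We let $T\subset \PP^3$ be the torus of points with non-zero coordinates, acting on $\PP^3$ by coordinatewise multiplication. The \emph{vertices} and \emph{edges} are those of the coordinate tetrahedron.

\section{Kummer covers of a quadric}\label{S:construction}

For $(s,t)\in B\times B$, let $Y\subset \PP^3$ be the quadric defined by
\[
Q:=x_1^2+2sx_1x_2+x_2^2+y_1^2+2ty_1y_2+y_2^2+2(x_1y_1+x_1y_2+x_2y_1-x_2y_2).
\]
With $w:=x_1+x_2+y_1+y_2$, we can also write
\begin{equation}\label{E:square}
Q=w^2-2(1-s)x_1x_2-4x_2y_2-2(1-t)y_1y_2.
\end{equation}
The Gram matrix
\[
M=\begin{pmatrix} 1&s&1&1\\ s&1&1&-1\\ 1&1&1&t\\ 1&-1&t&1\end{pmatrix}
\]
has determinant $(1-s^2)(1-t^2)$. Its principal $3\times 3$ minors are $-(1\pm s)^2$ and $-(1\pm t)^2$. Its principal $2\times 2$ minors are $1-s^2$, $1-t^2$, and four zeros.

Thus $Y$ is smooth, contains no vertex, and meets each coordinate plane in a smooth conic. It meets each of the edges $x_1=x_2=0$ and $y_1=y_2=0$ in two points. It meets each of the other four edges in a single point, and these points are
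\begin{align*}
P_{11}&=[1:0:-1:0], & P_{12}&=[1:0:0:-1],\\
P_{21}&=[0:1:-1:0], & P_{22}&=[0:1:0:1].
\end{align*}
The first three of them span the plane $w=0$, which does not contain $P_{22}$. The substitutions
\begin{equation}\label{E:symmetries}
\begin{aligned}
(x_1,x_2,y_1,y_2;s,t)&\mapsto (x_2,x_1,y_1,-y_2;s,-t),\\
(x_1,x_2,y_1,y_2;s,t)&\mapsto (y_1,y_2,x_1,x_2;t,s)
\end{aligned}
\end{equation}
preserve $Q$. They generate a finite group acting transitively on the coordinate planes and on the points $P_{ij}$. Arguments ``by symmetry'' refer to this group.

For $k\geq 2$, let $\bar X\subset \PP^3$ be the surface \eqref{E:surface}. It is the preimage of $Y$ under the map given by $x_i=u_i^k$ and $y_j=v_j^k$.

\begin{lemma}\label{L:singularities}
The singular points of $\bar X$ are the $4k$ points over the $P_{ij}$. At every other point, $\bar X$ is transverse to the stratum of the coordinate tetrahedron containing that point. Near a point over $P_{11}$, there are analytic coordinates $(u,v,w)$ on $\PP^3$, depending holomorphically on $(s,t)$, in which $\bar X$ is given by
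\begin{equation}\label{E:local}
w^2=u^k+v^k.
\end{equation}
Here $u$ and $v$ are unit multiples of $u_2$ and $v_2$.
\end{lemma}

\begin{proof}
Consider a point of $\bar X$ with image $p\in Y$, and let $I$ be the set of its non-zero coordinates. The partial derivatives of \eqref{E:surface} indexed by $I$ all vanish there if and only if $p$ lies in the kernel of the principal submatrix $M_I$. By the list of minors, this happens exactly for $p=P_{ij}$. The remaining partial derivatives vanish because $k\geq 2$. This proves the first two claims.

Near a point over $P_{11}$, set $u_1=1$. Then $u_2,v_2,w$ are local coordinates, and \eqref{E:square} reads
\[
w^2-\bigl(2(1-s)+4y_2\bigr)u_2^k-2(1-t)y_1\,v_2^k.
\]
The coefficients of $u_2^k$ and $v_2^k$ are units, so we can absorb their $k$-th roots into the coordinates.
\end{proof}

From now on, $k=2m$ is even. Let $\cX\to B\times B$ be the normalized blow-up of the family of surfaces $\bar X$ along the ideal $(u_1u_2,v_1v_2)$. This ideal vanishes only at the singular points, where it equals $(u,v)$ in the coordinates of \eqref{E:local}. Over such a point, $\cX$ is covered by two charts that are exchanged by $u\leftrightarrow v$. The first is
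\begin{equation}\label{E:chart}
\{(u,z,b)\mid b^2=1+z^k\}, \qquad v=uz,\quad w=u^mb.
\end{equation}
It is smooth and independent of $(s,t)$, so $\cX\to B\times B$ is a smooth projective family.

Let $X=X_{s,t}$ be a fiber and $\pi\colon X\to\bar X$ the resulting resolution. We denote by $E_{ij}\subset X$ the reduced exceptional divisor over $P_{ij}$ and set $E:=\sum E_{ij}$. In \eqref{E:chart}, the divisor $E$ is given by $u=0$. Let $D\subset X$ be the reduced preimage of the coordinate tetrahedron. In \eqref{E:chart} it is given by $uz=0$, so $D$ has normal crossings, also relatively over $B\times B$.

\begin{prop}\label{P:family}
Let $k\geq 4$ be even. Then:
\begin{enumerate}
\item $K_X$ is ample, and in particular $\pi$ is the minimal resolution;
\item a given surface is isomorphic to $X_{s,t}$ for only finitely many $(s,t)$;
\item $\HH^1(X,\cO_X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
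(1) Let $H$ be the pull-back of the plane class. By construction, $\pi$ and $[u_1u_2:v_1v_2]$ define a finite morphism $X\to \PP^3\times\PP^1$. The pull-back of $\cO(0,1)$ is $2H-E$. Hence $4H-E$, which is the pull-back of $\cO(2,1)$, is ample.

The dualizing sheaf of \eqref{E:local} is generated by
\[
\frac{du\wedge dv}{w}=u^{1-m}\,\frac{du\wedge dz}{b},
\]
and $du\wedge dz/b$ generates the canonical bundle of \eqref{E:chart}. Therefore
\[
K_X=(2k-4)H-(m-1)E=(m-1)(4H-E).
\]

(2) Every component of $D$ is fixed pointwise by a non-trivial automorphism of $X$. For a non-exceptional component, multiply the corresponding coordinate by a $k$-th root of unity. For $E_{11}$, multiply $u_2$ and $v_2$ by the same non-trivial $m$-th root of unity and use \eqref{E:chart}. The other $E_{ij}$ follow by symmetry.

Since $X$ is of general type, its automorphism group is finite, so only finitely many curves on $X$ have this property. The divisors of $u_2/u_1$, $v_1/u_1$, $v_2/u_1$ are supported on $D$ and have coefficients in $\{0,\pm1\}$. Thus the abstract surface $X$ determines the morphism $X\to \PP^3$ up to the action of $T$ and finitely many choices. Finally, $s^2$ and $t^2$ are invariants of the $T$-orbit of the surface \eqref{E:surface}.

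(3) We have $\pi_*\omega_X=\cI(2k-4)$, where $\cI:=\pi_*\cO_X(-(m-1)E)$. In the coordinates of \eqref{E:local}, $\cI=(w)+(u,v)^{m-1}$. Over $P_{11}$, this is the ideal $(u_1^k+v_1^k)+(u_2,v_2)^{m-1}$. By Serre duality, Grauert--Riemenschneider vanishing, and the vanishing of $\HH^1(\cO_{\bar X}(2k-4))$, it suffices to prove the surjectivity of
\[
\HH^0\bigl(\PP^3,\cO(2k-4)\bigr)\to \HH^0\bigl((\cO_{\bar X}/\cI)(2k-4)\bigr).
\]

We decompose this map under the group $\mu_k^4$. Each character that occurs is represented by a unique monomial $u_1^{\alpha_1}u_2^{\alpha_2}v_1^{\beta_1}v_2^{\beta_2}$ with exponents in $[0,k-1]$, whose degree $\delta$ is congruent to $-4$ modulo $k$. The corresponding eigenspace of the target has one summand $\CC$ for each pair $(i,j)$ with $\alpha_i+\beta_j\leq m-2$.

If $\delta=k-4$, the eigenspace of the source consists of the monomial times the linear forms in $x_1,x_2,y_1,y_2$. The map evaluates these forms at some of the four linearly independent points $P_{ij}$, so it is onto. If there are two pairs as above, then $\delta\leq 2(m-2)+(k-1)<2k-4$. Hence for $\delta=2k-4$ the target has dimension at most one and is spanned by the monomial. If there is at least one pair, then $\delta\leq (m-2)+2(k-1)<3k-4$. Hence for $\delta\geq 3k-4$ the target is zero.
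\end{proof}

The rest of Theorem \ref{T:main} consists of the following two statements.

\begin{theorem}\label{T:products}
If $k\geq 82$ is even, then no fiber of $\cX\to B\times B$ is dominated by a product of curves.
\end{theorem}

\begin{theorem}\label{T:cotangent}
There is an integer $k_0$ such that $\Omega_{X_{s,t}}$ is generically ample for all even $k\geq k_0$ and all $(s,t)\in B\times B$.
\end{theorem}

\section{Preliminaries on Wronskians and positivity}

\subsection{Vanishing sums of powers}
Let $C$ and $C'$ be smooth projective curves. We call a non-zero rational function on $C\times C'$ \emph{split} if it lies in the group $\CC(C)^*\cdot\CC(C')^*$. The next proof adapts the Wronskian argument of Brownawell--Masser \cite{brownawell-masser} and Voloch \cite{voloch}. We differentiate along $C'$ and count zeros along $C$, which makes the bound independent of the genera.

\begin{lemma}\label{L:wronskian}
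Let $g_1,\dots,g_r$ be non-zero rational functions on $C\times C'$, and let $k>r(r-2)$. Suppose that $g_1^k,\dots,g_r^k$ are linearly dependent over $\CC(C)$, while every proper subfamily is independent. Then all ratios $g_i^k/g_j^k$ are split.
\end{lemma}

\begin{proof}
Write the relation as $f_1+\cdots+f_r=0$, where $f_i=a_ig_i^k$ and $a_i\in \CC(C)^*$. Let $\partial$ be a non-zero rational vector field on $C'$, regarded as a derivation of $\CC(C\times C')$. Its field of constants is $\CC(C)$. Hence the Wronskian
\[
W:=\det\bigl(\partial^{\,j}f_i\bigr)_{1\leq i\leq r-1,\ 0\leq j\leq r-2}
\]
is non-zero. Omitting another $f_i$ in place of $f_r$ changes $W$ only by a sign.

Let $Z$ range over the prime divisors of $C\times C'$ that dominate $C'$, and let $d_Z$ be the degree of $Z\to C'$. Intersecting with a general curve $C\times\{c'\}$ gives $\sum_Z d_Z\ord_Z f=0$ for every non-zero rational function $f$. Set
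\[
\mu_Z:=\min_i\ord_Zf_i,\qquad e_{i,Z}:=\ord_Zf_i-\mu_Z,\qquad h:=-\sum_Zd_Z\mu_Z.
\]
Then $h=\sum_Zd_Ze_{i,Z}\geq 0$ for every $i$. We claim that
\begin{equation}\label{E:order}
\ord_ZW\geq (r-1)\mu_Z+\Bigl(1-\frac{r-2}{k}\Bigr)\sum_{i=1}^re_{i,Z}.
\end{equation}

Multiplying all the $f_i$ by a function $f$ multiplies $W$ by $f^{r-1}$. So, to prove \eqref{E:order}, we may assume that $\ord_Zf_i=e_{i,Z}$. We compute $W$ by omitting an index with $e_{i,Z}=0$. Note that $\partial$ is regular at the generic point of $Z$.

If $Z=\{c\}\times C'$, then $\partial$ kills a local equation of $Z$, and so $\ord_Z\partial^jf_i\geq e_{i,Z}$. Otherwise, the $a_i$ are units along $Z$, so $k$ divides every $e_{i,Z}$. For $j\leq r-2$ we then have
\[
\ord_Z\partial^jf_i\geq \max\{0,\,e_{i,Z}-(r-2)\}\geq \Bigl(1-\frac{r-2}{k}\Bigr)e_{i,Z}.
\]
In both cases \eqref{E:order} follows.

Summing \eqref{E:order} with weights $d_Z$, we obtain
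\[
0\geq -(r-1)h+\Bigl(1-\frac{r-2}{k}\Bigr)rh=\Bigl(1-\frac{r(r-2)}{k}\Bigr)h.
\]
Thus $h=0$, and all $e_{i,Z}$ vanish. The divisor of $f_i/f_j$ is therefore supported on fibers over $C'$, which means that $f_i/f_j\in\CC(C')$.
\end{proof}

\begin{corollary}\label{C:split}
Suppose that $g_1^k+\cdots+g_r^k=0$ on $C\times C'$, that no proper non-empty subsum vanishes, and that $r\geq 2$ and $k>r(r-2)$. Then all ratios $g_i^k/g_j^k$ are split.
\end{corollary}

\begin{proof}
Call $i$ and $j$ equivalent if $g_i^k/g_j^k$ is split. The space of $\CC(C)$-linear relations among the $g_i^k$ is spanned by the relations of minimal support. By Lemma \ref{L:wronskian}, each of these is supported on one equivalence class. Hence the part of any relation supported on a class is again a relation. The hypothesis on subsums now shows that there is only one class.
\end{proof}

\subsection{A positivity criterion}
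We will use the following consequence of Stein factorization. For a vector bundle $\cE$, we write $\PP(\cE)$ for the bundle of lines in $\cE^\vee$.

\begin{lemma}\label{L:positivity}
Let $\cE$ be a generically generated vector bundle of rank two on a smooth projective surface $S$. Suppose that, over a dense open subset $S^\circ\subset S$, a subspace of $\HH^0(\Sym^d\cE)$ is base point free on $\PP(\cE)$ and defines a morphism $\Phi$ with finite fibers. Then for every line bundle $\cA$ there is an $N>0$ such that $\Sym^N\cE\otimes\cA^{-1}$ is generically generated.
\end{lemma}

\begin{proof}
We may assume that $\cA=\cO_S(G)$ for an effective divisor $G$, and that $S^\circ$ is disjoint from $G$. Let $P$ be the normalization of the closure of the graph of $\Phi$. It contains $P^\circ:=\PP(\cE|_{S^\circ})$ as an open subset. Let $G_P$ be the pull-back of $G$ to $P$, and let $\sigma\colon P\to P'$ be the first map in the Stein factorization of the extension of $\Phi$. The given sections generate a subsheaf $\sigma^*L$ of the pull-back of $\cO_{\PP(\cE)}(d)$, where $L$ is ample on $P'$. The two sheaves agree on $P^\circ$.

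A point of $P^\circ$ is isolated in its fiber under $\sigma$, and so is the whole fiber. Hence the ideal sheaf $\sigma_*\cO_P(-G_P)$ is the unit ideal along $\sigma(P^\circ)$. Its twist by $L^n$ is globally generated for large $n$.

This gives sections of $\Sym^{dn}\cE\otimes\cA^{-1}$ whose values at any point of $S^\circ$ are binary forms of degree $dn$ without a common zero. Such forms generate an ideal containing all binary forms of degree $2dn-1$. Since $\cE$ is generically generated, we can take $N=2dn-1$.
\end{proof}

\section{Products of curves}

Corollary \ref{C:split} reduces Theorem \ref{T:products} to a property of the quadric.

\begin{prop}\label{P:translation}
There are no irreducible curves $A,A'\subset T$ such that $A\cdot A'$ is a dense subset of $Y$.
\end{prop}

\begin{proof}
Suppose that such curves exist, and let $\bar A$ and $\bar A'$ be their closures in $\PP^3$. Then $A\cdot \bar A'$ and $A'\cdot \bar A$ lie in $Y$. In particular, neither closure contains a vertex.

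We first show that neither closure meets an edge. Suppose that $\bar A'$ contains a point $p$ of the edge $z_1=z_2=0$, where $z_1,\dots,z_4$ are the four coordinates in some order. The set $A\cdot p$ lies in the finite intersection of $Y$ with this edge, so $z_3/z_4$ is constant on $A$. Since $\bar A$ meets the plane $z_3=0$, it then meets the edge $z_3=z_4=0$. By the same argument, $z_1/z_2$ is constant on $A'$.

After replacing $(A,A')$ by $(gA,g^{-1}A')$ for a suitable $g\in T$, the points of $A$ and $A'$ have the form $[a_1:a_2:1:1]$ and $[1:1:a_3':a_4']$. We regard them as vectors $a,a'\in\CC^2$. They satisfy
\[
0=Q(a_1,a_2,a_3',a_4')=Q_1(a)+2\beta(a,a')+Q_2(a'),
\]
where the bilinear form $\beta$ is an off-diagonal block of $M$. For every ordering of the coordinates, this block is non-zero. Taking differences, we get $\beta(a-\tilde a,a'-\tilde a')=0$ for all $a,\tilde a\in A$ and $a',\tilde a'\in A'$.

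Hence one of the two curves, say $A$, lies in an affine line. The line $\bar A$ meets the edge $z_3=z_4=0$ at a point fixed by $A'$. All the lines $a'\cdot \bar A$ pass through this point, so $Y$ is a cone. This contradicts the smoothness of $Y$.

Now, for each coordinate $z$, choose a point $p_z\in\bar A'$ on the plane $z=0$. Its other three coordinates are non-zero. Coordinatewise multiplication by $p_z$ defines a morphism
\[
\varphi_z\colon \bar A\to Y\cap\{z=0\}.
\]
It is finite, being a projection from a vertex outside $\bar A$ followed by a scaling. Its target is an irreducible conic, so it is surjective.

Let $\Sigma:=\bar A\cap\{x_1=0\}$. The coordinates $x_2,y_1,y_2$ are non-zero on $\Sigma$. We have
\[
\varphi_{y_2}(\Sigma)=\{P_{21}\},\qquad \varphi_{y_1}(\Sigma)=\{P_{22}\}.
\]
Thus both $x_2/y_1$ and $x_2/y_2$ are constant on $\Sigma$, and $\Sigma$ is a single point. On the other hand, $\varphi_{x_2}$ maps $\Sigma$ onto $Y\cap\{x_1=x_2=0\}$, which consists of two points. This is a contradiction.
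\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:products}}]
A surface dominated by a product of curves is dominated by the product of two of the factors. So suppose that $C\times C'\dashrightarrow X$ is dominant, and set $u_1=1$.

The form $Q$ has at most ten terms, and each pulls back to a non-zero $k$-th power on $C\times C'$. Their sum is zero. No proper non-empty subsum is zero, because every quadratic form vanishing on $Y$ is proportional to $Q$. Since $k>80$, Corollary \ref{C:split} shows that the ratio of any two terms is split.

The monomials $x_1^2$, $x_1y_1$, $x_1y_2$, $x_2y_1$ all occur in $Q$, so $x_2/x_1$, $y_1/x_1$, and $y_2/x_1$ are split. The dominant map $C\times C'\dashrightarrow Y$ is therefore the product in $T$ of rational maps $C\dashrightarrow T$ and $C'\dashrightarrow T$. Their images contradict Proposition \ref{P:translation}.
\end{proof}

To pass to higher dimensions, we use the Severi--Iitaka finiteness theorem: a fixed variety dominates only finitely many varieties of general type up to birational equivalence \cite{maehara, hacon-mckernan}.

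\begin{corollary}\label{C:all-dimensions}
For every $n\geq 2$, there is a smooth projective family of canonically polarized $n$-folds of maximal variation over $B\times B$ that is not dominated over $B\times B$ by $V_1\times V_2$ for any varieties $V_1\to B$ and $V_2\to B$.
\end{corollary}

\begin{proof}
Take $k\geq 82$, and multiply $\cX$ by a fixed canonically polarized manifold of dimension $n-2$. The resulting family has maximal variation by Proposition \ref{P:family} and the finiteness theorem. If it were dominated by $V_1\times V_2$, we would obtain a dominant map $\psi\colon V_1\times V_2\dashrightarrow\cX$ over $B\times B$.

Let $(p_1,p_2)$ be a general point, lying over $(s,t)$, and let $F_i$ be the component through $p_i$ of the fiber of $V_i\to B$. By generic smoothness, the images of $T_{p_1}F_1$ and $T_{p_2}F_2$ under $d\psi$ span the tangent plane of $X_{s,t}$.

If both images are non-zero, we can choose curves in $F_1$ and $F_2$ through $p_1$ and $p_2$ whose tangent vectors have independent images. Their product dominates $X_{s,t}$, contrary to Theorem \ref{T:products}. So one of the images, say that of $T_{p_1}F_1$, is the whole plane. This remains true as $p_2$ varies in an open set. Then the fixed variety $F_1$ dominates $X_{s,t}$ for infinitely many $t$. By Proposition \ref{P:family}, these surfaces fall into infinitely many birational classes, contrary to the finiteness theorem.
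\end{proof}

\section{The cotangent bundle}

We now prove Theorem \ref{T:cotangent}. Positivity of the cotangent bundle of Kummer covers was studied by Sommese \cite{sommese} in the case of Hirzebruch's covers of the plane \cite{hirzebruch}. In our case it comes from certain cubic differentials. We write $(X_2,D_2)$ for the pair $(X,D)$ with $k=2$, and set $U:=Y\cap T$. The morphism $X_2\setminus D_2\to U$ is finite and \'etale. Consider the forms
\[
\omega_{ij}:=d\log\frac{x_i}{y_j},\qquad
\alpha:=\frac{w}{x_2}\,d\log\frac{w^2}{y_1y_2},\qquad
\gamma:=\omega_{11}\,\omega_{12}\,\alpha.
\]
The $\omega_{ij}$ span the space of invariant $1$-forms on $T$. They give sections of $\Omega_{X_2}(\log D_2)$ that generate it outside $D_2$.

\begin{lemma}\label{L:cubic}
The differential $\gamma$ is a global section of $\Sym^3\Omega_{X_2}(\log D_2)$.
\end{lemma}

\begin{proof}
The function $x_i/y_j$ is a unit near $E_{ij}$ and is constant on $E_{ij}$. If $e$ is a local equation of $E_{ij}$, its differential therefore has the form $d(ef)=e\,(df+f\,d\log e)$ with $f$ regular. So $\omega_{ij}$ vanishes along $E_{ij}$ as a logarithmic form. It remains to show that $\alpha$ is a section of $\Omega_{X_2}(\log D_2)(E_{11}+E_{12})$.

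We work near a point of $X_2$ and set a coordinate that does not vanish there equal to $1$. Put $a:=u_2$ and $c:=v_1v_2$. By \eqref{E:square},
\[
w^2=2(1-t)c^2+a^2\ell,\qquad\text{where } \ell:=2(1-s)x_1+4y_2.
\]
The ideal $(a,c)$ equals $\cO(-E_{11}-E_{12})$, so it is locally generated by $a$ or by $c$.

If $a$ is a generator, then $c/a$ is regular. So is $w/a$, because its square is regular. Hence
\[
a\,\alpha=2\,d(w/a)-2\,(w/a)\,d\log(c/a)
\]
is a logarithmic form. Otherwise, $c$ is a generator and $a/c$ vanishes at the point. Then $(w/c)^2=2(1-t)+(a/c)^2\ell$ is a unit, and
\[
c\,\alpha=(c/w)\bigl(d\ell+2\ell\,d\log(a/c)\bigr)
\]
is a logarithmic form.
\end{proof}

An element $\theta=(\xi_1,\xi_2,\eta_1,\eta_2)$ of $\CC^4/\CC(1,1,1,1)$ determines the invariant vector field
\[
\partial_\theta:=\sum_i\xi_ix_i\frac{\partial}{\partial x_i}+\sum_j\eta_jy_j\frac{\partial}{\partial y_j}
\]
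on $T$, and $\omega_{ij}(\partial_\theta)=\xi_i-\eta_j$. This identifies $\PP(\Omega_U)$ with
\[
\{(p,[\theta])\in U\times\PP^2\mid (\partial_\theta Q)(p)=0\}.
\]
Let $\theta\neq0$. Since all four squares occur in $Q$, the form $\partial_\theta Q$ is not a multiple of $Q$. It therefore cuts out a divisor $Y_\theta$ of bidegree $(2,2)$ on $Y$. The forms $x_i\,\partial Q/\partial x_i$ and $y_j\,\partial Q/\partial y_j$ vanish at each of $P_{11},P_{12},P_{21},P_{22}$, so $Y_\theta$ contains these four points.

\begin{lemma}\label{L:lines}
Only finitely many lines on $Y$ are contained in $Y_\theta$ for some $\theta\neq 0$.
\end{lemma}

\begin{proof}
No line on $Y$ lies in a coordinate plane, and all but finitely many meet the four coordinate planes in distinct points. The cross-ratio of these points is a rational function on each ruling. It is not constant, because on the line through $P_{11}$ the points with $x_2=0$ and $y_2=0$ coincide and differ from the other two.

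Suppose that $Y_\theta$ contains a line $\Lambda$ on which the four points are distinct. Translation by $1+\varepsilon\theta$, where $\varepsilon^2=0$, gives a first-order deformation of $\Lambda$ inside $Y$ that preserves the cross-ratio. If this deformation were trivial, $\partial_\theta$ would restrict to a vector field on $\Lambda$. Being tangent to the coordinate planes, it would vanish at four points, and hence on all of $\Lambda$. This is impossible, as $\partial_\theta$ has no zeros on $T$. Thus $\Lambda$ is one of the finitely many critical points of the cross-ratio.
\end{proof}

Since $\gamma$ is defined for all $(s,t)$, we can pull it back by the symmetries \eqref{E:symmetries} and their compositions. Let $\Phi$ be the morphism on $\PP(\Omega_U)$ defined by all the resulting differentials together with the cubic monomials in the $\omega_{ij}$.

\begin{prop}\label{P:finite}
The morphism $\Phi$ has finite fibers over the complement of finitely many curves in $U$.
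\end{prop}

\begin{proof}
Consider an irreducible curve contracted by $\Phi$. The monomials in the $\omega_{ij}$ show that $[\theta]$ is constant on it. So it projects onto a curve $Z\subset U\cap Y_\theta$, and each of the differentials defining $\Phi$ takes a constant value on $\partial_\theta$ along $Z$. We must show that only finitely many curves $Z$ arise.

Any two of the $\omega_{ij}$ are linearly independent. Hence there are only finitely many $[\theta]$ for which two of the numbers $\xi_i-\eta_j$ vanish, and these account for finitely many $Z$. By symmetry, we may now assume that
\begin{equation}\label{E:nonzero}
(\xi_1-\eta_1)(\xi_1-\eta_2)(\xi_2-\eta_1)\neq 0.
\end{equation}
Since $\gamma(\partial_\theta)$ is constant on $Z$, so is
\[
\alpha(\partial_\theta)=\frac{2\,\partial_\theta w-(\eta_1+\eta_2)w}{x_2}.
\]
At $P_{1j}$, the denominator vanishes and the numerator equals $2(\xi_1-\eta_j)\neq0$. Hence the closure $\bar Z\subset Y$ contains neither $P_{11}$ nor $P_{12}$. Applying the second symmetry in \eqref{E:symmetries}, we see that it does not contain $P_{21}$ either.

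The effective divisor $Y_\theta-\bar Z$ thus contains three non-collinear points, and so $\deg\bar Z\leq 2$. Suppose that $\bar Z$ is a conic. Then $Y_\theta-\bar Z$ is the section of $Y$ by the plane through these points, which is $w=0$. Consequently, $\partial_\theta Q-\lambda Q$ is divisible by $w$ for some $\lambda\in\CC$. By \eqref{E:square}, so is
\[
(1-s)(\xi_1+\xi_2-\lambda)x_1x_2+2(\xi_2+\eta_2-\lambda)x_2y_2+(1-t)(\eta_1+\eta_2-\lambda)y_1y_2.
\]
A non-zero quadratic form divisible by $w$ contains the square of a variable, so this form is zero. Its first two coefficients give $\xi_1=\eta_2$, contrary to \eqref{E:nonzero}. Therefore $\bar Z$ is a line, and Lemma \ref{L:lines} applies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:cotangent}}]
Fix a relatively ample line bundle $\cA$ on the family of surfaces $X_2$. By Lemma \ref{L:cubic} and Proposition \ref{P:finite}, Lemma \ref{L:positivity} applies to $\Omega_{X_2}(\log D_2)$ with $d=3$. Hence for every $(s,t)$ there is an $N$ such that
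\begin{equation}\label{E:twist}
\Sym^N\Omega_{X_2}(\log D_2)\otimes\cO(-D_2)\otimes\cA^{-1}
\end{equation}
is generically generated.

For fixed $N$, the set of $(s,t)$ with this property is constructible, as one sees by stratifying $B\times B$ so that the direct image of \eqref{E:twist} commutes with base change. Since $\CC$ is uncountable, Noetherian induction shows that a countable cover of $B\times B$ by constructible sets has a finite subcover. So we can always choose $N\leq N_0$, with $N_0$ independent of $(s,t)$.

Now let $k=2m$ with $m\geq N_0$. Raising the coordinates of $\PP^3\times \PP^1$ to the $m$-th power induces a finite surjective morphism $\rho\colon X\to X_2$. In the charts \eqref{E:chart}, it is given by $(u,z,b)\mapsto(u^m,z^m,b)$. Together with the transversality in Lemma \ref{L:singularities}, this shows that $\rho^*D_2=mD$. Sections of \eqref{E:twist} therefore pull back to sections of
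\[
\Sym^N\Omega_X(\log D)\otimes\cO(-mD)\otimes\rho^*\cA^{-1}\ \subset\ \Sym^N\Omega_X\otimes\rho^*\cA^{-1},
\]
where the inclusion holds because $m\geq N$. These sections span the general fiber, as $\rho$ is generically \'etale. Since $\rho^*\cA$ is ample, we can take $k_0=2N_0$.
\end{proof}

Proposition \ref{P:family} and Theorems \ref{T:products} and \ref{T:cotangent} together give Theorem \ref{T:main}.

\begin{remark}\label{R:hypersurfaces}
Zuo also conjectured that the fibers of a non-rigid family of \emph{smooth} surfaces in $\PP^3$ are projectively equivalent to surfaces $f(x_1,x_2)+g(y_1,y_2)=0$ \cite[Conjecture 2]{zuo-higgs}. We do not settle this, but the statement fails once rational double points are allowed.

Indeed, for $k=3$, Lemma \ref{L:singularities} shows that \eqref{E:surface} is an equisingular family of sextics with twelve $D_4$ points over $B\times B$. The only lines containing three of these points are four edges of the tetrahedron, forming a skew quadrilateral. So a projective equivalence between two members permutes the vertices, and each member is equivalent to only finitely many others. The singular points span $\PP^3$, whereas those of a normal surface $f+g=0$ are collinear.
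\end{remark}

\begin{thebibliography}{99}

\bibitem{arakelov}
S.~Ju. Arakelov.
\newblock Families of algebraic curves with fixed degeneracies.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 35:1269--1293, 1971.

\bibitem{brownawell-masser}
W.~D. Brownawell and D.~W. Masser.
\newblock Vanishing sums in function fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

\bibitem{chsz}
K. Chen, T. Hu, R. Sun, and K. Zuo.
\newblock On the distribution of non-rigid families in the moduli spaces.
\newblock \texttt{arXiv:2408.11604}.

\bibitem{deligne-k3}
P. Deligne.
\newblock La conjecture de Weil pour les surfaces K3.
\newblock {\em Invent. Math.}, 15:206--226, 1972.

\bibitem{deligne-finitude}
P. Deligne.
\newblock Un th\'eor\`eme de finitude pour la monodromie.
\newblock In {\em Discrete groups in geometry and analysis}, volume 67 of {\em Progr. Math.}, pages 1--19. Birkh\"auser, 1987.

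\bibitem{faltings}
G. Faltings.
\newblock Arakelov's theorem for abelian varieties.
\newblock {\em Invent. Math.}, 73:337--347, 1983.

\bibitem{hacon-mckernan}
C.~D. Hacon and J. McKernan.
\newblock Boundedness of pluricanonical maps of varieties of general type.
\newblock {\em Invent. Math.}, 166:1--25, 2006.

\bibitem{hirzebruch}
F. Hirzebruch.
\newblock Arrangements of lines and algebraic surfaces.
\newblock In {\em Arithmetic and geometry, Vol. II}, volume 36 of {\em Progr. Math.}, pages 113--140. Birkh\"auser, 1983.

\bibitem{jsz}
A. Javanpeykar, R. Sun, and K. Zuo.
\newblock The Shafarevich conjecture revisited: Finiteness of pointed families of polarized varieties.
\newblock \texttt{arXiv:2005.05933}.

\bibitem{kovacs-lieblich}
S.~J. Kov\'acs and M. Lieblich.
\newblock Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture.
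\newblock {\em Ann. of Math. (2)}, 172:1719--1748, 2010.

\bibitem{maehara}
K. Maehara.
\newblock A finiteness property of varieties of general type.
\newblock {\em Math. Ann.}, 262:101--123, 1983.

\bibitem{parshin}
A.~N. Parshin.
\newblock Algebraic curves over function fields. I.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 32:1191--1219, 1968.

\bibitem{saito-zucker}
M.-H. Saito and S. Zucker.
\newblock Classification of non-rigid families of K3 surfaces and a finiteness theorem of Arakelov type.
\newblock {\em Math. Ann.}, 289:1--31, 1991.

\bibitem{schoen}
C. Schoen.
\newblock Varieties dominated by product varieties.
\newblock {\em Internat. J. Math.}, 7:541--571, 1996.

\bibitem{serre}
J.-P. Serre.
\newblock Letter to A. Grothendieck of March 31, 1964.
\newblock In {\em Correspondance Grothendieck--Serre}. Soci\'et\'e Math\'ematique de France, 2001.

\bibitem{sommese}
A.~J. Sommese.
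\newblock On the density of ratios of Chern numbers of algebraic surfaces.
\newblock {\em Math. Ann.}, 268:207--221, 1984.

\bibitem{syz}
R. Sun, C. Yu, and K. Zuo.
\newblock Rigidity criterion for certain Calabi--Yau families.
\newblock \texttt{arXiv:2601.17894}.

\bibitem{viehweg-zuo}
E. Viehweg and K. Zuo.
\newblock Complex multiplication, Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces.
\newblock {\em J. Algebraic Geom.}, 14:481--528, 2005.

\bibitem{voloch}
J.~F. Voloch.
\newblock Diagonal equations over function fields.
\newblock {\em Bol. Soc. Brasil. Mat.}, 16:29--39, 1985.

\bibitem{zuo-higgs}
K. Zuo.
\newblock Higgs bundles in geometry and arithmetic.
\newblock \texttt{arXiv:2112.07101}.

\bibitem{zuo-hodge}
K. Zuo.
\newblock Hodge theory and Higgs bundle on moduli spaces of smooth varieties with semi-ample canonical line bundles, negativity and hyperbolicity.
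\newblock \texttt{arXiv:2201.08015}.

\end{thebibliography}
\end{document}
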